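# A short proof of the $1-1/e$ welfare bound for the uniform price auction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markakis and Telelis proved that, for submodular bidders, every undominated pure Nash equilibrium of the uniform price auction achieves a $1-1/e$ fraction of the optimal welfare. We give a self-contained proof of about one page. It needs no characterization of equilibria, no harmonic-sum estimate and no optimization. A few more lines extend the bound to mixed and correlated equilibria. We also give a short proof of their Bayes–Nash bound $4-2/k$, which improves the constant to $(e+1)/(e-1)<2.164$ for $k\ge2$ and allows correlated values.

## 1. Setting and results

There are $k$ identical units and $n\ge2$ bidders. (A lone bidder wins everything.) Bidder $i$ has marginal values $m_i(1)\ge\dots\ge m_i(k)\ge0$ and values $q$ units at $v_i(q)=\sum_{j\le q}m_i(j)$. Thus $v_i(q)$ is non-decreasing and the average $v_i(q)/q$ is non-increasing.

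Bidder $i$ submits bids $b_i(1)\ge\dots\ge b_i(k)\ge0$. The $k$ highest bids win one unit each, and the price $p$ is the $(k+1)$-st highest bid. So winning bids are at least $p$ and losing bids are at most $p$. If bidder $i$ wins $x_i$ units, her utility is

$$u_i(b)=\sum_{j\le x_i}\bigl(m_i(j)-p\bigr).$$

The welfare is $\mathrm{SW}=\sum_i v_i(x_i)$, and $\mathrm{OPT}$ is its maximum over all allocations.

The paper [MT] does not specify a tie-breaking rule. We use any fixed priority order that ranks each bidder's own bids by index. Section 3 also covers a random order.

A bid vector is *dominated* if another one is at least as good against all rival bids and strictly better against some. It is *conservative* if $b_i(j)\le m_i(j)$ for all $j$.

> **Theorem 1** (Markakis and Telelis [MT, Theorem 1]). Every pure Nash equilibrium in undominated strategies satisfies $\mathrm{SW}\ge(1-1/e)\,\mathrm{OPT}$.

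### Previous work

Markakis and Telelis also showed that the constant $1-1/e$ is asymptotically tight. For Bayes–Nash equilibria with undominated support and independent values, they gave the bound $4-2/k$ on the price of anarchy $\mathbb E[\mathrm{OPT}]/\mathbb E[\mathrm{SW}]$.

Later work uses weaker no-overbidding assumptions, such as $\sum_{j\le q}b_i(j)\le v_i(q)$ for all $q$.

- De Keijzer, Markakis, Schäfer and Telelis [KMST] proved the Bayes–Nash bound $3.1462$ for independent values.
- Babaioff, Lucier, Nisan and Paes Leme [BLNP] proved the bound $4$ for the more general Walrasian mechanism, allowing correlated values.
- Birmpas, Markakis, Telelis and Tsikiridis [BMTT] found the tight bound $2.1885$ for pure equilibria.
- Kroll, Schäfer and Tsikiridis [KST] obtained the tight bound $\approx2.188$ for coarse correlated equilibria under uniform bidding, even with budgets.

None of these implies Theorem 1, whose ratio is $e/(e-1)\approx1.582$. The only proof of Theorem 1 known to us is that of Markakis and Telelis.

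### What is new

Our main contribution is the proof in Section 2. It keeps two ideas from [MT]: charge lost units to winning bids, and test the equilibrium against buying more units. The rest of the original argument is removed or replaced as follows.

| In [MT] | Here |
|---|---|
| Overbidding is dominated, by case analysis (Lemma 1) | One comparison with the capped bid |
| First bids are truthful (Lemma 2) | Not needed |
| Iterative reduction to an equilibrium in normal form (Lemma 3) | Not needed |
| Three classes of winners and a worst-ratio bound (Lemma 4) | One partition of the surplus bids |
| Proof that the deviation wins the intended quantity at an exact price | A count that bounds the price, whatever quantity is won |
| Two slope comparisons, a harmonic estimate, and minimization of $1+y\ln y$ | One integral over a fixed interval |

The fixed interval adapts, from prices to quantities, the random first-price bid of Syrgkanis and Tardos [ST]. It does not depend on the equilibrium allocation, so the proof survives taking expectations.

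> **Theorem 2.** Every mixed Nash or correlated equilibrium supported on undominated bids satisfies $\mathbb E[\mathrm{SW}]\ge(1-1/e)\,\mathrm{OPT}$.

The same partition and count also give a stronger form of the Bayesian theorem of [MT].

> **Theorem 3.** For any prior on finitely many valuation profiles, possibly correlated, every Bayes–Nash equilibrium supported on undominated bids satisfies
> $$\mathbb E[\mathrm{OPT}]\le\frac{e+1}{e-1}\,\mathbb E[\mathrm{SW}].$$
> For $k=1$ the factor is $1$. In particular, the factor is at most $4-2/k$ for every $k$.

To our knowledge, Theorem 2 and the constant in Theorem 3 are new. No proof below relies on an outside result.

## 2. Proof of Theorem 1

We first prove a standard fact.

**Lemma.** *A bid vector $b_i$ that is not conservative is dominated by the coordinatewise minimum $\min(b_i,m_i)$.*

*Proof.* Fix the rival bids and let $p$ be the price under $b_i$. Switching to $\min(b_i,m_i)$ does not raise the price. The bidder's $j$-th bid wins exactly when at most $k-j$ rival bids rank above it. So she gains no unit, and she can lose unit $j$ only if its bid was lowered to $m_i(j)$. In that case $m_i(j)$ is a losing bid, so $m_i(j)\le p$. Hence she loses only non-positive terms of her utility, and the other terms do not decrease.

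For strictness, choose $j$ and $t$ with $m_i(j)<t<b_i(j)$, and let every rival bid equal $t$. Then $p=t$, and the switch removes the negative term $m_i(j)-t$. ∎

Now let $b$ be an undominated pure equilibrium. By the Lemma, it is conservative. Let $(x_i)$ be its allocation, and let $(y_i)$ be an optimal allocation of all $k$ units.

**Step 1: deal out the surplus bids.** Call a winning bid $b_h(j)$ *surplus* if $j>y_h$. Since $\sum_i x_i=\sum_i y_i$, we can deal out the surplus bids, in any way, so that each bidder $i$ with $x_i<y_i$ receives $y_i-x_i$ of them. These are winning bids of her rivals. List them as

$$d_i(x_i+1)\le\dots\le d_i(y_i).$$

For every bidder, put $w_i=v_i(\min(x_i,y_i))$, and put $d_i(q)=0$ for $q\le\min(x_i,y_i)$. Each surplus bid is at most the marginal value of the unit it wins, so

$$\mathrm{SW}\ \ge\ \sum_i\Bigl(w_i+\sum_{q=1}^{y_i}d_i(q)\Bigr).\tag{1}$$

It suffices to show that the $i$-th summand is at least $(1-1/e)\,v_i(y_i)$. This is trivial if $y_i=0$. Fix a bidder with $y_i\ge1$ and drop the index $i$.

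**Step 2: bid truthfully on $q$ units.** We claim that

$$w\ \ge\ v(q)-q\,d(q)\qquad\text{for }1\le q\le y.\tag{2}$$

For $q\le x$ this is monotonicity of $v$. For $q>x$, let the bidder raise her first $q$ bids to $m(1),\dots,m(q)$ and keep the others. Her bids remain non-increasing and conservative. Let $p'$ be the new price.

Since $d(q)$ was a winning bid, no formerly losing bid exceeded it. Of the rivals' $k-x$ formerly winning bids, the $q-x$ bids $d(x+1),\dots,d(q)$ do not exceed it either. So at most $k-q$ rival bids, and at most $q$ of her own, now exceed $d(q)$. Hence $p'\le d(q)$.

Every unit she now wins is worth at least $p'$. Any of the first $q$ units that she loses is worth at most $p'$, because she bid its value. Her new utility is therefore at least

$$\sum_{j\le q}\bigl(m(j)-p'\bigr)\ \ge\ v(q)-q\,d(q).$$

Her equilibrium utility is at most $v(x)=w$, and the deviation is not profitable. This proves (2).

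**Step 3: integrate.** For $0<z\le y$ and $q=\lceil z\rceil$, inequality (2) gives

$$d(\lceil z\rceil)\ \ge\ \frac{v(q)}{q}-\frac wq\ \ge\ \frac{v(y)}{y}-\frac wz .$$

Since $d\ge0$ and $\int_{y/e}^y dz/z=1$,

$$\sum_{q=1}^{y}d(q)\ \ge\ \int_{y/e}^{y}d(\lceil z\rceil)\,dz\ \ge\ \Bigl(1-\frac1e\Bigr)v(y)-w .$$

Substituting this in (1) proves Theorem 1. ∎

Steps 1–3 do not use the priority order, so they apply to conservative equilibria under every deterministic tie-breaking rule. The remaining sections are not needed for Theorem 1.

## 3. Mixed and correlated equilibria

*Proof of Theorem 2.* Fix an optimal allocation $(y_i)$. For any conservative profile $b$, define $w_i$ and $d_i$ as in Step 1. Let $g_i(q)$ be the change in bidder $i$'s utility when she makes her first $q$ bids truthful and keeps the others. Then

$$w_i+g_i(q)\ \ge\ \max\{0,\ v_i(q)-q\,d_i(q)\}\qquad\text{for }1\le q\le y_i.$$

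Indeed, if $q\le x_i$, she raises only winning bids. This changes neither the allocation nor the price, so $g_i(q)=0$. If $q>x_i$, the left side is at least her new utility. That utility is non-negative because her bids are conservative, and it is at least $v_i(q)-q\,d_i(q)$ by Step 2.

Repeating Step 3 with $w_i+g_i(q)$ in place of $w$ gives

$$\mathrm{SW}\ \ge\ \Bigl(1-\frac1e\Bigr)\mathrm{OPT}-\sum_{i:\,y_i\ge1}\ \int_{y_i/e}^{y_i}g_i(\lceil z\rceil)\,\frac{dz}{z}.$$

For fixed $q$, the deviation depends only on the bidder's own bid vector. Hence $\mathbb E[g_i(q)]\le0$ in any mixed Nash or correlated equilibrium. Taking expectations finishes the proof. ∎

The last inequality and both comparisons in the Lemma hold for each priority order separately. So Theorems 1 and 2 also hold, in expectation, when the order is drawn at random independently of the bids.

## 4. Bayes–Nash equilibria

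Here a bidder deviates to a scaled copy of her whole valuation, as in [BLNP], with the scale weighted as in [ST, KMST]. This deviation depends only on her own type, which is the device of Lucier and Paes Leme [LP] for handling correlated priors.

*Proof of Theorem 3.* Put $\gamma=1-1/e$. Let $\theta_i(j)$ be the $(k-j+1)$-st highest bid of $i$'s rivals. Her $j$-th bid wins whenever it exceeds $\theta_i(j)$.

Suppose she bids $t\,m_i$, where $0\le t<1$. She pays at most a fraction $t$ of the value of each unit she wins. The equilibrium condition, averaged over her types, therefore gives

$$\frac{\mathbb E[u_i]}{1-t}\ \ge\ \mathbb E\sum_j m_i(j)\,\mathbf 1\bigl[t\,m_i(j)>\theta_i(j)\bigr].$$

Integrate over $t\in[0,\gamma]$, using $\int_0^\gamma dt/(1-t)=1$, and sum over the bidders. Writing $a^+=\max(a,0)$, we get

$$\mathbb E[\mathrm{SW}-kp]\ \ge\ \mathbb E\sum_{i,j}\bigl(\gamma\,m_i(j)-\theta_i(j)\bigr)^+.\tag{3}$$

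Now fix a realization of the values and bids, and apply Step 1 to it. Let $S\le\mathrm{SW}$ be the total marginal value of the units won by surplus bids. On the right of (3), keep only the terms with $j\le\max(x_i,y_i)$.

- Their marginal values sum to $\mathrm{OPT}+S$.
- If $j\le x_i$, at most $k-x_i\le k-j$ rival bids exceed $p$, so $\theta_i(j)\le p$. These thresholds sum to at most $kp$.
- If $x_i<j\le y_i$, the count in Step 2 gives $\theta_i(j)\le d_i(j)$. These thresholds sum to at most $S$, because the bids are conservative.

The retained terms thus sum to at least

$$\gamma(\mathrm{OPT}+S)-kp-S\ \ge\ \gamma\,\mathrm{OPT}-kp-(1-\gamma)\,\mathrm{SW}.$$

By (3), $(2-\gamma)\,\mathbb E[\mathrm{SW}]\ge\gamma\,\mathbb E[\mathrm{OPT}]$. The resulting factor is $(2-\gamma)/\gamma=(e+1)/(e-1)$, which is less than $3\le4-2/k$ for $k\ge2$.

For $k=1$, bidding truthfully earns $(m_i(1)-\theta_i(1))^+$. So (3) holds with $\gamma=1$, and the same calculation gives the factor $1$. ∎

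**Remarks.**

1. To ensure that equilibria exist, [MT] restricts bids to a sufficiently fine grid. For conservative equilibria on a grid of mesh $\varepsilon$, round $t\,m_i$ down. This replaces $\theta_i(j)$ by $\theta_i(j)+\varepsilon$ in (3). At most $2k$ terms are retained, so the loss is at most $2k\varepsilon$. The bound $4-2/k$ therefore persists on sufficiently fine grids.

2. Under the weaker assumption $\sum_{j\le q}b_i(j)\le v_i(q)$, the surplus bids still sum to at most $\mathrm{SW}$. The retained terms then sum to at least $\gamma\,\mathrm{OPT}-kp-\mathrm{SW}$, which gives the factor $2e/(e-1)<4$. This recovers [MT, Corollary 1], although [KMST] has a slightly better constant in that setting.

## 5. Tightness

For completeness we verify the example of [MT, Theorem 2]. It shows that the constant in Theorems 1 and 2 cannot be improved.

Let $k\ge3$ and $r=\lfloor k/e\rfloor$. There are two bidders. Bidder 1 has all marginal values equal to $1$. She bids $1$ on $r$ units and $0$ on the rest. Bidder 2 bids his true marginal values, which are

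$$1-\frac rk,\quad 1-\frac r{k-1},\quad\dots,\quad 1-\frac r{r+1},\quad 0,\ \dots,\ 0.$$

*Equilibrium.* The price is $0$, so bidder 2 gets his maximum value for free and bidder 1 has utility $r$. She cannot gain by winning at most $r$ units. If she wins $j>r$ units, the rival bid $1-r/j$ loses, so her utility is at most $j-j(1-r/j)=r$.

*Welfare.* We have $\mathrm{OPT}=k$ and $\sum_{j=r}^k1/j\ge\ln(k/r)\ge1$. Hence

$$\mathrm{SW}=k-r\sum_{j=r+1}^k\frac1j\ \le\ k-r+1\ \le\ \Bigl(1-\frac1e+\frac2k\Bigr)\mathrm{OPT}.$$

*The bids are undominated.* Both have the form $b=(m(1),\dots,m(\ell),0,\dots,0)$ with $\ell\ge1$. Suppose that $c$ dominates $b$. By the Lemma we may take $c$ conservative.

- If $c(j)<m(j)$ for some $j\le\ell$, let the rival bid $t\in(c(j),m(j))$ on every unit. Then $b$ earns at least $\sum_{h\le j}(m(h)-t)$, while $c$ earns at most $\sum_{h<j}(m(h)-t)$.
- Otherwise $c$ agrees with $b$ on the first $\ell$ units, so $\ell<k$ and $c(\ell+1)>0$. Let the rival bid above $m(1)$ on $k-\ell$ units and $0$ on the rest. Both vectors win $\ell$ units, but only $c$ pays a positive price.

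In each case $c$ does strictly worse than $b$, a contradiction.
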